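\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal expansions at Dirichlet-Neumann junctions]{Optimal asymptotic expansions and unique continuation\\ at Dirichlet-Neumann junctions\\ in planar Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

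\thanks{2020 {\it Mathematics Subject Classification.} 35B60, 35C20, 35J25.\\
\indent {\it Keywords.} Mixed boundary conditions, unique continuation, asymptotic expansion, Kato class, Lipschitz domain.}


\begin{abstract}
We prove an asymptotic expansion with explicit remainder, and strong unique continuation, at a Dirichlet-Neumann junction of any planar Lipschitz domain, for interior and boundary potentials in the Kato class, in particular in $L\log L$. Unique continuation fails in every larger Orlicz class and in H\"older domains, and the remainder has the optimal order. For real potentials, unique continuation is also proved for arbitrary Dirichlet sets and measurable leading coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with solutions of planar elliptic equations near a boundary point where a Dirichlet condition meets a condition of Neumann or Robin type. We determine how much regularity of the domain and of the potentials is needed for solutions to have a definite profile at such a point, and how far they can be from that profile.

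The study of unique continuation from interior points began with Carleman \cite{carleman}. In the plane, Hartman and Wintner \cite{HW} described solutions near their zeros by homogeneous harmonic polynomials, Sawyer \cite{sawyer} treated potentials in the Kato class, and Alessandrini \cite{ale} treated measurable leading coefficients. Kenig and Nadirashvili \cite{KN} showed that integrability of the potential is not enough. At the boundary, the monotonicity method of Garofalo and Lin \cite{GL} was applied in \cite{AE} to Dirichlet conditions on Dini domains and to Neumann conditions on $C^{1,1}$ domains. Li \cite{Li} obtained strong unique continuation for Robin conditions on $C^{1,1}$ domains, with a boundary potential in $L^q$, $q>1$, when the dimension is two. Rougher planar domains are considered by Vita \cite{vita} for Dirichlet conditions, by Cai, Zhu and Zhuge \cite{CZZ} for Neumann conditions, and by Liu, Tian and Yang \cite{LTY} for a sublinear Robin condition. In all these works the boundary condition is of a single type. Junctions were studied by Fall, Felli, Ferrero and Niang \cite{FFFN}, whose result is recalled below. Related problems for cracks and for fractional operators are treated in \cite{DF,DFV}, in geometries of class at least $C^{1,1}$.

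Let $\Omega\subset\R^2\simeq\C$ be a bounded connected open set with Lipschitz boundary, let $0\in\partial\Omega$, and let $\Gamma_n,\Gamma_d$ be disjoint Borel subsets of $\partial\Omega$. We consider weak solutions $u\in H^1(\Omega)$ of
\begin{equation}\label{eq:pb}
\begin{cases}
-\Delta u=f(x)u,&\text{in }\Omega,\\
\partial_\nu u=g(x)u,&\text{on }\Gamma_n,\\
u=0,&\text{on }\Gamma_d;
\end{cases}
\end{equation}
the precise definition is in Section \ref{sec:aux}. We write $B_r(x)$ for a disc, $B_r=B_r(0)$, and $B_r^+=B_r\cap\R^2_+$, where $\R^2_+$ is the open upper half-plane.

We call $0$ a \emph{junction} if, near $0$, the set $\partial\Omega\setminus\{0\}$ consists of an open arc of $\Gamma_n$ and an open arc of $\Gamma_d$. In this case we fix a small rectangle around $0$ in which $\Omega$ is the region above a Lipschitz graph, and we call this region $\cU$. After reflecting the plane if necessary, there is a conformal map
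\[
\vp:\cU\to B_1^+,\qquad \vp(0)=0,
\]
which extends to a homeomorphism of the closures and sends the Neumann arc onto $(0,1)$ and the Dirichlet arc onto $(-1,0)$. The possible profiles are
\[
F_k(re^{i\theta})=r^{\gamma_k}\cos(\gamma_k\theta),\qquad \gamma_k=k-\tfrac12,\quad k\geq1,\quad \theta\in[0,\pi].
\]
The main theorem of \cite{FFFN} assumes that $\partial\Omega$ is of class $C^{2,\delta}$ near the junction, $f\in L^\infty(\Omega)$ and $g\in C^1(\ov{\Gamma_n})$. It states that every nontrivial solution satisfies, for some $k\geq 1$ and $\beta\neq0$,
\begin{equation}\label{eq:old}
u(x)=\beta F_k(\vp(x))+O(|x|^{\gamma_k+\varrho})\qquad\text{for every }\varrho<\tfrac12 .
\end{equation}
It is left open in \cite{FFFN} whether unique continuation survives under weaker assumptions on $\partial\Omega$ and $g$.

We assume nothing on $\partial\Omega$ beyond the Lipschitz condition. The potentials enter through the measures
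\[
m=f\,dx|_\Omega+g\,ds|_{\Gamma_n},\qquad \mu=|f|\,dx|_\Omega+|g|\,ds|_{\Gamma_n}.
\]
A finite positive measure $\mu$ is a \emph{Kato measure} if
\begin{equation}\label{eq:kato}
\lim_{r\to0}\ \sup_{x\in\R^2}\int_{B_r(x)}\log\frac1{|x-y|}\,d\mu(y)=0 .
\end{equation}
Young's inequality gives $\frac a2\log\frac1t\leq a\log(1+a)+t^{-1/2}$ for $a\geq0$, $t>0$. Hence \eqref{eq:kato} holds whenever $f\in L\log L(\Omega)$ and $g\in L\log L(\Gamma_n)$.

Our main result is the following.

\begin{Theorem}\label{t:main}
Let $0$ be a junction of the Lipschitz domain $\Omega$, and let $f,g$ be complex-valued functions such that $\mu$ is a Kato measure. Let $u\not\equiv0$ be a weak solution of \eqref{eq:pb}. Then $u$ is continuous in a neighborhood of $0$ in $\ov\Omega$, and there exist an integer $k\geq1$, $\beta\in\C\setminus\{0\}$ and $C>0$ such that
\begin{equation}\label{eq:main}
|u(x)-\beta F_k(\vp(x))|\leq C\,|\vp(x)|^{\gamma_k}\,\omega(x)
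\end{equation}
for all $x\in\ov\Omega\setminus\{0\}$ close to $0$, where
\[
\omega(x)=|\vp(x)|+\int_{\ov\cU}\log\Big(1+\frac{|\vp(x)|}{|\vp(x)-\vp(y)|}\Big)\,d\mu(y)\longrightarrow0\quad\text{as }x\to0 .
\]
\end{Theorem}

For potentials in Lebesgue spaces, the remainder can be computed.

\begin{Corollary}\label{c:rates}
In Theorem \ref{t:main}, let $f\in L^p(\Omega)$ and $g\in L^q(\Gamma_n)$ with $p,q\in(1,\infty]$. Then $\omega(x)=O(|\vp(x)|^\varrho)$ for some $\varrho>0$. If moreover $\partial\Omega$ is of class $C^{1,\rm Dini}$ near $0$, then
\[
u(x)=\beta F_k(\vp(x))+O\Big(|x|^{\gamma_k}\big(\omega_1(|x|)+\omega_2(|x|)\big)\Big),
\]
where
\[
\omega_1(r)=\begin{cases}r^{2-2/p},&p<2,\\ r|\log r|^{1/2},&p=2,\\ r,&p>2,\end{cases}
\qquad\qquad
\omega_2(r)=\begin{cases}r^{1-1/q},&q<\infty,\\ r|\log r|,&q=\infty.\end{cases}
\]
\end{Corollary}

In particular, for bounded potentials, \eqref{eq:old} holds for every $\varrho<1$, and the remainder is in fact $O(|x|^{\gamma_k+1}|\log|x||)$. Example \ref{ex:log} shows that this logarithm is present even for a flat boundary, $f=0$ and $g\in C^1$. Example \ref{ex:power} shows that the exponents $2-2/p$ and $1-1/q$ cannot be raised.

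The next corollary answers the question of \cite{FFFN}. We say that $u$ \emph{vanishes to infinite order} at $0$ if $\int_{\Omega\cap B_r}|u|^2\,dx=O(r^N)$ as $r\to0$, for every $N\in\N$.

\begin{Corollary}\label{c:uc}
Let $\Omega,f,g$ be as in Theorem \ref{t:main}. A weak solution of \eqref{eq:pb} which vanishes to infinite order at $0$ is identically zero. If $u\geq0$ and $u\not\equiv0$, then $k=1$ and $\beta>0$ in \eqref{eq:main}.
\end{Corollary}

In \cite[Section 8]{FFFN} there is a solution on a $C^1$ domain whose leading term contains a logarithm. Theorem \ref{t:main} applies to that solution, and shows that the logarithm comes entirely from $\vp$.

The hypotheses of Theorem \ref{t:main} are optimal on the usual scales. For every $\alpha<1$, unique continuation fails in a domain of class $C^{0,\alpha}$, even for $f=g=0$; see Example \ref{ex:cusp}. As for the potentials, $L\log L$ is the largest admissible Orlicz class, both for $f$ and for $g$.

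\begin{Theorem}\label{t:counter}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(0)=0$ and
\[
\liminf_{t\to\infty}\frac{\Phi(t)}{t\log t}=0 .
\]
Let $\Omega=B_1^+$, $\Gamma_n=(0,1)$, $\Gamma_d=(-1,0)$. There are nonnegative integrable potentials of each of the following two types for which \eqref{eq:pb} has a weak solution $u\in C(\ov\Omega)$ with $u\not\equiv 0$ and $u(x)=O(|x|^N)$ for every $N\in\N$:
\begin{enumerate}[\rm (a)]
\item $f=0$ and $\int_{\Gamma_n}\Phi(g)\,ds<\infty$;
\item $g=0$ and $\int_\Omega\Phi(f)\,dx<\infty$.
\end{enumerate}
\end{Theorem}

For real potentials, unique continuation does not depend on the structure of the junction at all. Consider the more general problem
\begin{equation}\label{eq:pbA}
\begin{cases}
-\dive(A\nabla u)=f(x)u,&\text{in }\Omega,\\
A\nabla u\cdot\nu=g(x)u,&\text{on }\Gamma_n,\\
u=0,&\text{on }\Gamma_d,
\end{cases}
\end{equation}
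where $A$ is a real, symmetric, bounded, measurable and uniformly elliptic matrix. The associated bilinear form is
\[
Q(u,v)=\int_\Omega A\nabla u\cdot\nabla v\,dx-\int uv\,dm ,
\]
and the space $\cH$ of test functions is defined in Section \ref{sec:aux}.

\begin{Theorem}\label{t:general}
Let $\Gamma_n,\Gamma_d$ be any disjoint Borel sets whose union contains a punctured neighborhood of $0$ in $\partial\Omega$. Let $f,g$ be real and measurable, and let $|f|\,dx$ be a Kato measure. Assume that, for some $r_0>0$,
\begin{equation}\label{eq:pos}
Q(v,v)\geq0\quad\text{for every real $v\in\cH$ vanishing outside $B_{r_0}$}.
\end{equation}
Then a weak solution of \eqref{eq:pbA} which vanishes to infinite order at $0$ is identically zero. Condition \eqref{eq:pos} holds if $g^+ds$ is a Kato measure, whatever $g^-$ is.
\end{Theorem}

Thus $0$ may be an accumulation point of junctions, and $\Gamma_d$ may be a Cantor set. By Theorem \ref{t:counter}(a), condition \eqref{eq:pos} cannot be dropped. Theorem \ref{t:general} gives no expansion, and none of our arguments extends to higher dimensions.

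The proof of Theorem \ref{t:main} uses no monotonicity formula. The map $\sqrt\vp$ and two reflections lead to an interior equation whose potential is a measure. We then remove the terms of the expansion of the Green function one at a time, following the scheme of Hartman and Wintner \cite{HW}. Estimates for truncated kernels that are uniform in the order of truncation were introduced into unique continuation by Sawyer \cite{sawyer}. The version in Lemma \ref{l:kernel} also produces the sharp remainder.

For Theorem \ref{t:general} we divide by a positive solution and use a quasiconformal change of variables, as in \cite{ale}. We then count nodal domains and apply a theorem of Baouendi and Rothschild \cite{BR}. These last two steps were combined by Liu, Tian and Yang \cite{LTY} for harmonic functions with $\partial_\nu u=\lambda u-|u|^{p-1}u$, $0<p<1$. Their unique continuation result is the case $A=\mathrm{Id}$, $f=0$, $\Gamma_d=\emptyset$, $g=\lambda-|u|^{p-1}$ of Theorem \ref{t:general}. Finally, Theorem \ref{t:counter} rests on the fact, also behind \cite{KN}, that a logarithmic singularity can be smoothed at the cost of a potential with small mass.

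Section \ref{sec:aux} contains the weak formulation and reduces \eqref{eq:pb} to an integral equation. The kernel estimates are proved in Section \ref{sec:kernel}, and Theorem \ref{t:main} and its corollaries in Section \ref{sec:asym}. Theorem \ref{t:general} is proved in Section \ref{sec:general}. Section \ref{sec:examples} contains the examples and the proof of Theorem \ref{t:counter}.

\section{The auxiliary problem}\label{sec:aux}

Functions in $H^1(\Omega)$ are identified with their quasi-continuous representatives on $\ov\Omega$. The abbreviation q.e.\ means outside a set of zero capacity. On an open arc of $\partial\Omega$, vanishing q.e.\ is the same as having zero trace. Let
\[
\cH=\{v\in H^1(\Omega)\cap L^2(\mu):\ v=0\text{ q.e.\ on }\partial\Omega\setminus\Gamma_n\}.
\]
A \emph{weak solution} of \eqref{eq:pbA} is a function $u\in H^1(\Omega)\cap L^2(\mu)$ such that $u=0$ q.e.\ on $\Gamma_d$ and $Q(u,v)=0$ for all $v\in\cH$. Problem \eqref{eq:pb} is the case $A=\mathrm{Id}$. If $\mu$ is a Kato measure, then $H^1(\Omega)\subset L^2(\mu)$ by part (i) of the next lemma, so this is the usual notion.

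The lemma collects standard properties of Kato measures. In it, $A$ is defined on the whole plane and $L=-\dive(A\nabla\,\cdot\,)$.

\begin{Lemma}\label{l:kato}
Let $m$ be any complex measure whose variation $\mu$ is a Kato measure. There is a function $\delta(r)$, tending to $0$ as $r\to0$, such that the following hold for every disc $B$ of sufficiently small radius $r$.
\begin{enumerate}[\rm (i)]
\item $\int_B|v|^2d\mu\leq\delta(r)\int_BA\nabla v\cdot\nabla\bar v\,dx$ for all $v\in H^1_0(B)$.
\item There is $P\in H^1(B)\cap C(\ov B)$ with $LP=Pm$ and $|P-1|\leq\frac12$. If $m$ is real, so is $P$.
\item Every $u\in H^1_{\rm loc}(B)$ with $Lu=um$ is continuous in $B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The Green function $G_B$ of $L$ in $B$ is symmetric, is continuous off the diagonal, and satisfies $0\leq G_B(x,y)\leq C\big(1+\log\frac{2r}{|x-y|}\big)$, with $C$ depending only on the ellipticity constants; see \cite{LSW,TKB}. By \eqref{eq:kato},
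\[
\delta(r):=\sup_{B}\,\sup_{x\in B}\int_BG_B(x,y)\,d\mu(y)\to0,
\]
where the first supremum is over all discs of radius $r$. In particular, $\mu$ has locally finite energy and does not charge sets of zero capacity. For a bounded Borel function $h$, let $Th=\int_BG_B(\cdot,y)h(y)\,dm(y)$. This is the solution in $H^1_0(B)$ of $Lw=hm$. It is continuous on $\ov B$, by the uniform integrability in \eqref{eq:kato}, and $\|Th\|_\infty\leq\delta(r)\|h\|_\infty$.

For $v\in C_c^\infty(B)$, let $w\in H_0^1(B)$ solve $Lw=\bar v\mu$. The energy of $w$ is at most
\[
\iint G_B(x,y)|v(x)||v(y)|\,d\mu(x)\,d\mu(y)\leq\delta(r)\int|v|^2d\mu .
\]
Since $\int|v|^2d\mu=\int A\nabla w\cdot\nabla v\,dx$, the Cauchy-Schwarz inequality and density give (i).

Let $\delta(r)\leq\frac13$. If $H\in H^1(B)\cap C(\ov B)$ and $LH=0$, then $\widetilde u=\sum_{n\geq0}T^nH$ converges uniformly and satisfies $\widetilde u=H+T\widetilde u$. Hence $\widetilde u\in H^1(B)\cap C(\ov B)$ and $L\widetilde u=\widetilde u\,m$. The choice $H=1$ gives (ii).

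For (iii), replace $B$ by a smaller disc, around any given point, on whose boundary the trace of $u$ is continuous. Almost every radius has this property. Let $H$ be the solution of $LH=0$ with this trace. Then $w=u-\widetilde u\in H_0^1(B)$ solves $Lw=wm$, so $w=0$ by (i).
\end{proof}

We shall use the following facts on planar quasiconformal maps; see \cite{AIM} and \cite[Chapter 5]{pom}. A conformal map between two bounded Lipschitz Jordan domains extends to a quasiconformal homeomorphism of the plane. Any such homeomorphism and its inverse are H\"older continuous on bounded sets. They preserve $H^1_{\rm loc}$, finiteness of the Dirichlet integral, sets of zero capacity and quasi-continuity. By the H\"older continuity, they also map compactly supported Kato measures to Kato measures.

Assume now that $0$ is a junction, that $\mu$ is a Kato measure, and that $u$ solves \eqref{eq:pb}. Put $W=u\circ\vp^{-1}$, and let $m_*,\mu_*$ be the images under $\vp$ of the restrictions of $m,\mu$ to $\ov\cU$. Let $K_R=\ov{\R^2_+}\cap B_R$. Since $\mu_*$ is a Kato measure, we can fix $R\in(0,\frac14)$ such that
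\begin{equation}\label{eq:small}
\int_{K_R}\log\Big(1+\frac R{|z-w|}\Big)\,d\mu_*(w)\leq\frac14\qquad\text{for all }z\in K_R .
\end{equation}
For $z,w\in\ov{\R^2_+}$, let $\zeta=\sqrt z$ and $\xi=\sqrt w$ be the square roots in the closed first quadrant. The Green function of the mixed problem in the half-plane is
\[
G(z,w)=\frac1{2\pi}\log\frac{|\zeta+\xi|\,|\zeta+\bar\xi|}{|\zeta-\xi|\,|\zeta-\bar\xi|}.
\]

\begin{Lemma}\label{l:rep}
The function $W$ is bounded and continuous on $K_R$, and
\begin{equation}\label{eq:rep}
W(z)=\sum_{j\geq1}a_jF_j(z)+\int_{K_R}G(z,w)W(w)\,dm_*(w),\qquad z\in K_R,
\end{equation}
for some $a_j\in\C$. There is $C_0>0$ such that the tails $h_k=\sum_{j>k}a_jF_j$ satisfy
\begin{equation}\label{eq:tail}
|h_k(z)|\leq C_0(k+1)\Big(\frac{2|z|}R\Big)^{\gamma_{k+1}}\qquad\text{for all }z\in K_R,\ k\geq0 .
\end{equation}
\end{Lemma}

\begin{proof}
The map $\psi=\sqrt\vp$ is conformal from $\cU$ onto the quarter disc $\mathcal D=\{\zeta\in B_1^+:\re\zeta>0\}$. The function $U=u\circ\psi^{-1}$ belongs to $H^1(\mathcal D)$ and vanishes on the vertical side. Extend it evenly across the real axis and oddly across the imaginary axis, so that $U\in H^1(B_1)$. Let $m'$ be the image of $m|_{\ov\cU}$ under $\psi$, and let $\widetilde m$ be the sum of the four images of $m'$ under $\zeta\mapsto\pm\zeta$ and $\zeta\mapsto\pm\bar\zeta$. The variation of $\widetilde m$ is a Kato measure.

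Given $\eta\in C_c^\infty(B_1)$, put $\eta^*(\zeta)=\eta(\zeta)+\eta(\bar\zeta)-\eta(-\bar\zeta)-\eta(-\zeta)$. This function vanishes on the imaginary axis and near $\partial B_1$. Thus $\eta^*\circ\psi$, extended by zero, belongs to $\cH$. By conformal invariance of the Dirichlet integral,
\[
\int_{B_1}\nabla U\cdot\nabla\eta=\int_{\mathcal D}\nabla U\cdot\nabla\eta^*=\int U\eta^*\,dm'=\int U\eta\,d\widetilde m .
\]
So $-\Delta U=U\widetilde m$ in $B_1$, and $U$ is continuous by Lemma \ref{l:kato}(iii).

The logarithmic potential of the restriction of $U\widetilde m$ to $B_{\sqrt R}$ is bounded and continuous on $B_{\sqrt R}$. By symmetry, its value at $\zeta=\sqrt z$ is the integral in \eqref{eq:rep}. The difference between $U$ and this potential is harmonic in $B_{\sqrt R}$, is bounded by some $M$, and has the symmetries of $U$. It therefore equals $\sum_ja_j\re\zeta^{2j-1}$, with $|a_j|R^{\gamma_j}\leq2M$. This proves \eqref{eq:rep}.

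For $|z|\leq R/2$, summing a geometric series gives $|h_k(z)|\leq4M(|z|/R)^{\gamma_{k+1}}$. For $R/2\leq|z|<R$ we have $|h_k(z)|\leq M+2Mk$. Hence \eqref{eq:tail} holds with $C_0=4M$.
\end{proof}

\section{Estimates for truncated Green functions}\label{sec:kernel}

Set $\gamma_0=-\frac12$, $G_0=G$, and
\begin{equation}\label{eq:Gk}
G_k(z,w)=G(z,w)-\sum_{j=1}^k\frac{F_j(z)F_j(w)}{\pi\gamma_j\,|w|^{2\gamma_j}},\qquad k\geq1 .
\end{equation}
It is essential that the constants in the next lemma do not depend on $k$.

\begin{Lemma}\label{l:kernel}
For every $k\geq0$ and all distinct $z,w\in\ov{\R^2_+}\setminus\{0\}$,
\begin{align}
|G_k(z,w)|&\leq2\,\Big|\frac zw\Big|^{\gamma_k}\log\Big(1+\frac{|z|}{|z-w|}\Big),\label{eq:k1}\\
|G_k(z,w)|&\leq2\,\Big|\frac zw\Big|^{\gamma_{k+1}}\log\Big(1+\frac{|w|}{|z-w|}\Big).\label{eq:k2}
\end{align}
\end{Lemma}

\begin{proof}
For $t\in\C\setminus\{\pm1\}$ let
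\[
\ell_k(t)=\frac12\log\Big|\frac{1+t}{1-t}\Big|-\re\sum_{j=1}^k\frac{t^{2j-1}}{2j-1}.
\]
Since $\re\big((\zeta/\xi)^{2j-1}+(\zeta/\bar\xi)^{2j-1}\big)=2F_j(z)F_j(w)|w|^{-2\gamma_j}$, we have
\begin{equation}\label{eq:Gl}
G_k(z,w)=\frac1\pi\big(\ell_k(\zeta/\xi)+\ell_k(\zeta/\bar\xi)\big).
\end{equation}
We claim that, for $t\neq0,\pm1$,
\begin{equation}\label{eq:claim}
|\ell_k(t)|\leq\pi\min\Big\{|t|^{2k-1}\log\Big(1+\frac{|t|^2}{|1-t^2|}\Big),\ |t|^{2k+1}\log\Big(1+\frac1{|1-t^2|}\Big)\Big\}.
\end{equation}
As $\ell_k(\bar t)=\ell_k(t)=-\ell_k(-t)$, we may take $t=\rho e^{i\theta}$ with $0\leq\theta\leq\pi/2$. The function $\ell_k$ vanishes on the imaginary axis, and it is locally the real part of a primitive of $t^{2k}/(1-t^2)$. Integrating along the circle of radius $\rho$, we get
\begin{equation}\label{eq:arc}
|\ell_k(t)|\leq\rho^{2k+1}\int_\theta^{\pi/2}\frac{d\tau}{|\rho^2-e^{2i\tau}|}=\rho^{2k-1}\int_\theta^{\pi/2}\frac{d\tau}{|\rho^{-2}-e^{2i\tau}|}.
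\end{equation}
For $b>0$ we have $|b-e^{2i\tau}|^2=(1-b)^2+4b\sin^2\tau$. This is increasing for $\tau\in[0,\pi/2]$ and is at least $\sin^2\tau$. With $d=|b-e^{2i\theta}|$, it follows that
\[
\int_\theta^{\pi/2}\frac{d\tau}{|b-e^{2i\tau}|}\leq\int_0^{\pi/2}\frac{2\,d\tau}{d+2\tau/\pi}=\pi\log\Big(1+\frac1d\Big).
\]
Taking $b=\rho^2$ and $b=\rho^{-2}$ in \eqref{eq:arc} proves \eqref{eq:claim}. We now insert \eqref{eq:claim} into \eqref{eq:Gl}. There $t^2$ equals $z/w$ or $z/\bar w$, and $|z-\bar w|\geq|z-w|$. This gives \eqref{eq:k1} and \eqref{eq:k2}.
\end{proof}

Combining the lemma with \eqref{eq:small}, we obtain
\begin{equation}\label{eq:contr}
\int_{K_R}|G_k(z,w)|\,|w|^{\gamma}\,d\mu_*(w)\leq\frac12|z|^{\gamma}\qquad\text{for }\gamma\in\{\gamma_k,\gamma_{k+1}\},\ z\in K_R\setminus\{0\}.
\end{equation}

\section{Asymptotics for $u$}\label{sec:asym}

We first prove a local alternative, which does not use the connectedness of $\Omega$.

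\begin{Proposition}\label{p:local}
Let $0$ be a junction, let $\mu$ be a Kato measure and let $u$ solve \eqref{eq:pb}. Then $\omega(x)\to0$ as $x\to0$. Moreover, either $u$ vanishes near $0$, or \eqref{eq:main} holds for some $k\geq1$ and $\beta\neq0$.
\end{Proposition}

\begin{proof}
Write $z=\vp(x)$. For every $t\in(0,\frac12)$,
\[
\omega(x)\leq|z|+2\int_{B_t(z)}\log\frac1{|z-w|}\,d\mu_*(w)+\frac{|z|}t\,\mu_*(\R^2).
\]
Letting $x\to0$ and then $t\to0$ proves the first assertion.

For $k\geq0$, consider the statement
\begin{equation}\label{eq:Pk}
\sup_{K_R\setminus\{0\}}\frac{|W(z)|}{|z|^{\gamma_k}}<\infty\quad\text{and}\quad W=h_k+\int_{K_R}G_k(\cdot,w)W(w)\,dm_*(w)\ \text{ on }K_R\setminus\{0\}.
\end{equation}
By Lemma \ref{l:rep} it is true for $k=0$. Suppose that it is true for some $k$.

For $\e>0$ put $p_\e(z)=|z|^{\gamma_{k+1}}+\e|z|^{\gamma_k}$ and $N_\e=\sup_{K_R\setminus\{0\}}|W|/p_\e$. This number is finite by \eqref{eq:Pk}. From \eqref{eq:Pk}, \eqref{eq:tail} and \eqref{eq:contr} we get
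\[
N_\e\leq C_0(k+1)(2/R)^{\gamma_{k+1}}+\tfrac12N_\e .
\]
Absorbing the last term and letting $\e\to0$, we find
\begin{equation}\label{eq:gain}
|W(z)|\leq2C_0(k+1)\Big(\frac{2|z|}R\Big)^{\gamma_{k+1}}\qquad\text{on }K_R .
\end{equation}
Consequently the integral in
\[
\beta:=a_{k+1}+\frac1{\pi\gamma_{k+1}}\int_{K_R}\frac{F_{k+1}(w)W(w)}{|w|^{2\gamma_{k+1}}}\,dm_*(w)
\]
converges absolutely. By \eqref{eq:Gk} and \eqref{eq:Pk},
\begin{equation}\label{eq:next}
W=\beta F_{k+1}+h_{k+1}+\int_{K_R}G_{k+1}(\cdot,w)W(w)\,dm_*(w).
\end{equation}
If $\beta\neq0$, we estimate the last two terms by \eqref{eq:tail}, \eqref{eq:k1} and \eqref{eq:gain}:
\[
|W(z)-\beta F_{k+1}(z)|\leq C|z|^{\gamma_{k+1}}\bigg(|z|+\int_{K_R}\log\Big(1+\frac{|z|}{|z-w|}\Big)d\mu_*(w)\bigg).
\]
This is \eqref{eq:main} with index $k+1$. If $\beta=0$, then \eqref{eq:gain} and \eqref{eq:next} give \eqref{eq:Pk} with $k+1$ in place of $k$, and we repeat the argument.

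If the process never stops, then \eqref{eq:gain} holds for all $k$, and so $W=0$ on $K_{R/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:rep} and Proposition \ref{p:local}, it remains to show that $u$ cannot vanish near $0$. Suppose that it does. Let $Z$ be the interior of the zero set of $u$ in $\Omega$, so that $\emptyset\neq Z\neq\Omega$. Since $\Omega$ is connected, there are a disc $D\subset Z$ with $\ov D\subset\Omega$ and a point $x_0\in\partial D\setminus Z$.

As $u=0$ in $D$, the restriction of $u$ to $\Omega\setminus\ov D$ satisfies both the homogeneous Dirichlet condition and the homogeneous Neumann condition on $\partial D$. We may therefore regard $x_0$ as a junction of $\Omega\setminus\ov D$ and apply Proposition \ref{p:local} there. On the Neumann arc we have $u=0$ and $F_k\circ\vp=|\vp|^{\gamma_k}$, where $\vp$ now denotes the conformal map at $x_0$. This excludes \eqref{eq:main} with $\beta\neq0$. Hence $u$ vanishes near $x_0$, contradicting $x_0\notin Z$.
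\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rates}]
By H\"older's inequality and the H\"older continuity of $\vp^{-1}$, there is $\varrho\in(0,1)$ such that $\mu_*(B_t(z))\leq Ct^\varrho$ for all $z$ and $t$. Hence
\[
\int\log\Big(1+\frac{|z|}{|z-w|}\Big)d\mu_*(w)=\int_0^\infty\mu_*(B_t(z))\frac{|z|\,dt}{t(t+|z|)}\leq C|z|^\varrho .
\]
Now let $\partial\Omega$ be of class $C^{1,\rm Dini}$ near $0$. By Warschawski's theorem \cite[Theorem 3.5]{pom}, localized by Schwarz reflection, $\vp$ is of class $C^1$ up to the boundary near $0$ and $\vp'(0)\neq0$. So $\vp$ is bi-Lipschitz near $0$. Writing $r=|x|$ and $d=\operatorname{diam}\Omega$, and using H\"older's inequality, we get
\[
\omega(x)\leq Cr+C\bigg(\int_0^d\log^{p'}\Big(1+\frac{Cr}t\Big)\,t\,dt\bigg)^{\frac1{p'}}+C\bigg(\int_0^d\log^{q'}\Big(1+\frac{Cr}t\Big)\,dt\bigg)^{\frac1{q'}}.
\]
The substitution $t=rs$ shows that the last two terms are $O(\omega_1(r))$ and $O(\omega_2(r))$ respectively.
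\end{proof}

\begin{proof}[Proof of Corollary \ref{c:uc}]
Let $u\not\equiv0$, and let $\alpha$ be a H\"older exponent for both $\vp$ and $\vp^{-1}$. By \eqref{eq:main}, for small $\rho$ we have $|W|\geq c\rho^{\gamma_k}$ on the set $\{\rho/2<|z|<\rho,\ 0<\arg z<\frac\pi{4k}\}$. The preimage of this set under $\vp$ lies in $B_{C\rho^\alpha}$ and contains a disc of radius $c\rho^{1/\alpha}$. Hence
\[
\int_{\Omega\cap B_{C\rho^\alpha}}|u|^2dx\geq c\rho^{2\gamma_k+2/\alpha},
\]
and $u$ does not vanish to infinite order. The last assertion holds because $F_1\geq0$, while $F_k$ changes sign for $k\geq2$.
\end{proof}

\section{Unique continuation for arbitrary Dirichlet sets}\label{sec:general}

In this section all functions are real, unless they are holomorphic or quasiconformal. This is no restriction in Theorem \ref{t:general}, since we may treat $\re u$ and $\im u$ separately. As before, $L=-\dive(A\nabla\,\cdot\,)$ and $|f|\,dx$ is a Kato measure. Outside their domain, $A$ and $f$ are extended by $\mathrm{Id}$ and $0$. The first lemma is a form of the reduction used in \cite{ale}.

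\begin{Lemma}\label{l:fact}
Let $D_r$ stand either for $B_r$ or for $B_r^+$, and let $u\in H^1(D_{r_1})$ solve $Lu=fu$ in $D_{r_1}$. For small $r$ there is a continuous function $P$, with $\frac12\leq P\leq\frac32$, such that $v=u/P$ belongs to $H^1(D_r)$ and solves $\dive(P^2A\nabla v)=0$ in $D_r$. Moreover
\[
v=h\circ\chi ,
\]
where $\chi$ is a quasiconformal homeomorphism of the plane with $\chi(0)=0$, and $h$ is harmonic with finite Dirichlet integral in $\chi(D_r)$. If $D_r=B_r^+$, we can arrange that $\chi(\R^2_+)=\R^2_+$.
\end{Lemma}

\begin{proof}
Let $P$ be given by Lemma \ref{l:kato}(ii) in $B_{2r}$, with $m=f\,dx$. Test its equation with $\eta^2P$ and use Lemma \ref{l:kato}(i). This gives $\int\eta^2|\nabla P|^2\leq C\int|\nabla\eta|^2$ for $\eta\in C_c^\infty(B_{2r})$, and hence for $\eta\in H^1_0(B_{2r})$. Choosing $\eta$ equal to $u$ on $D_r$, we see that $u\nabla P\in L^2(D_r)$. Thus $v\in H^1(D_r)$. For $\eta\in C_c^\infty(D_r)$, the symmetry of $A$ gives
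\[
\int P^2A\nabla v\cdot\nabla\eta=\int A\nabla u\cdot\nabla(P\eta)-\int A\nabla P\cdot\nabla(u\eta)=\int fuP\eta-\int fPu\eta=0 .
\]
Let $\widetilde v$ be a stream function, so that $\nabla\widetilde v$ is $P^2A\nabla v$ rotated by $\pi/2$. Then $\Theta=v+i\widetilde v$ solves a Beltrami equation $\partial_{\bar z}\Theta=b\,\partial_z\Theta$ in $D_r$, with $\|b\|_\infty<1$; see \cite[Chapter 16]{AIM}. If $D_r=B_r^+$, extend $b$ to $B_r$ by $b(\bar z)=\ov{b(z)}$. In both cases put $b=0$ outside $B_r$.

Let $\chi$ be the quasiconformal homeomorphism of the plane with Beltrami coefficient $b$ which fixes $0$ and $1$. In the symmetric case it commutes with conjugation, by uniqueness, and so it preserves $\R^2_+$. By the Stoilow factorization \cite[Chapter 5]{AIM}, $\Theta\circ\chi^{-1}$ is holomorphic. We let $h$ be its real part.
\end{proof}

Applying the lemma in small discs, we see that a solution of $Lu=fu$ in a connected open set cannot vanish on a nonempty open subset unless it is identically zero. We call this \emph{interior unique continuation}.

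The next lemma is the planar case of the theorem of Baouendi and Rothschild \cite{BR}. We include a proof, since we need it for $H^1$ boundary values. We write $z=t+iy$.

\begin{Lemma}\label{l:BR}
Let $h\in H^1(B_\rho^+)$ be harmonic. Suppose that, for some $\e>0$, its trace $h_0$ does not change sign on $(0,\e)$ and does not change sign on $(-\e,0)$. If $|h(iy)|+|\nabla h(iy)|=O(y^N)$ as $y\to0^+$ for every $N$, then $h\equiv0$.
\end{Lemma}

\begin{proof}
Take $\eta\in C_c^\infty(-\e,\e)$ with $\eta\geq0$ and $\eta=1$ near $0$. Let $h_1$ be the difference between $h$ and the Poisson integral of $\eta h_0$. Near $0$ it extends to a harmonic function which is odd in $y$. Hence $h_1(iy)/y$ and $\partial_th_1(iy)/y$ are analytic functions of $y^2$. Moreover
\[
\frac{h(iy)-h_1(iy)}y=\frac1\pi\int\frac{\eta h_0\,dt}{t^2+y^2},\qquad
\frac{\partial_th(iy)-\partial_th_1(iy)}y=\frac2\pi\int\frac{t\,\eta h_0\,dt}{(t^2+y^2)^2}.
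\]
If $h_0$ has the same sign on both sides of $0$, let $j=1$ and $d\sigma=\eta|h_0|\,dt$. Otherwise let $j=2$ and $d\sigma=\eta|th_0|\,dt$. In either case there is a function $S_0$, analytic near $0$, such that
\[
S(s):=\int\frac{d\sigma(t)}{(t^2+s)^j}=S_0(s)+O(s^N)\quad\text{as }s\to0^+,\text{ for every }N.
\]
Fix $n\geq1$. The $n$-th difference quotient of $S$ at the nodes $s,2s,\dots,(n+1)s$ tends to $S_0^{(n)}(0)$ as $s\to0^+$. By the mean value theorem it equals $S^{(n)}(s')$ for some $s'\in[s,(n+1)s]$. Since $|S^{(n)}(s')|\geq n!\int(t^2+s')^{-n-j}d\sigma$, Fatou's lemma gives
\[
\int|t|^{-2n-2j}\,d\sigma(t)\leq\frac{|S_0^{(n)}(0)|}{n!}\leq M^{n+1},
\]
with $M$ independent of $n$. Letting $n\to\infty$, we find that $\sigma$, and hence $h_0$, vanishes near $0$. So $h$ extends harmonically across the origin. The holomorphic function $\partial_th-i\partial_yh$ then has a zero of infinite order at $0$. Thus $h$ is constant, and the constant is $0$.
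\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
The hypotheses are preserved by the bi-Lipschitz map which flattens the boundary. We may thus assume that $\Omega\cap B_{r_0}=B_{r_0}^+$ and $(-r_0,r_0)\setminus\{0\}\subset\Gamma_n\cup\Gamma_d$. If $g^+ds$ is a Kato measure, then \eqref{eq:pos} holds for small $r_0$. This follows from Lemma \ref{l:kato}(i), applied to the measure $|f|\,dx+g^+ds$ and to the even extension of the test function.

Let $u$ vanish to infinite order at $0$. Write $u=Pv$ and $v=h\circ\chi$ in $B_r^+$ as in Lemma \ref{l:fact}, with $r<r_0$. Choose $\rho$ with $\ov{B_\rho}\subset\chi(B_r)$. Then $h\in H^1(B_\rho^+)$; let $h_0$ be its trace on $(-\rho,\rho)$. We verify the hypotheses of Lemma \ref{l:BR}.

\smallskip\noindent
\textbf{Step 1: $h$ and $\nabla h$ vanish to infinite order along the normal.}
Let $\alpha$ be a H\"older exponent for $\chi$ and $\chi^{-1}$. If $z\in B_{y/2}(iy)$ and $x=\chi^{-1}(z)$, then $|x|\leq Cy^\alpha$ and $x_2\geq cy^{1/\alpha}$. The local boundedness estimate for $\dive(P^2A\nabla v)=0$ in $B_{x_2}(x)$ gives
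\[
|h(z)|=|v(x)|\leq Cx_2^{-1}\|u\|_{L^2(B^+_{2|x|})}=O(y^N)\quad\text{for every }N.
\]
The gradient estimate for harmonic functions gives the same bound for $\nabla h(iy)$.

\smallskip\noindent
\textbf{Step 2: only finitely many nodal domains come close to $0$.}
By a nodal domain we mean a component of $\{h\neq0\}$ in $B_\rho^+$. Call $t\in(-\rho/2,\rho/2)$ \emph{good} if $h(t+iy)\to h_0(t)$ as $y\to0^+$. Almost every $t$ is good.

There is $b\in(0,\rho/2)$ such that $\{y\in(0,\rho/2]:h(b+iy)\neq0\}$ has finitely many components. Indeed, if $h_0$ is not a.e.\ zero on $(0,\rho/2)$, we take a good $b$ with $h_0(b)\neq0$ and use the analyticity of $h$ for $y>0$. Otherwise $h$ extends analytically across $(0,\rho/2)$, and any $b$ will do. Choose $a\in(-\rho/2,0)$ in the same way. Put
\[
\mathcal R=(a,b)\times(0,\rho/2),\qquad \Sigma=\partial\mathcal R\cap\R^2_+ .
\]
As $h$ is analytic near the top side of $\mathcal R$, the set $\Sigma\cap\{h\neq0\}$ has finitely many components. So only finitely many nodal domains meet $\Sigma$.

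We claim that every nodal domain $D$ which meets $\mathcal R$ also meets $\Sigma$. If not, then $D\subset\mathcal R$, and $D'=\chi^{-1}(D)$ is a component of $\{u\neq0\}$ in $\Omega$ with $\ov{D'}\subset B_r$. The function $w=u\mathbf 1_{D'}$ then belongs to $H^1(\Omega)$, with $\nabla w=\mathbf 1_{D'}\nabla u$. The relations $|w|\leq|u|$ and $uw=w^2$ hold in $\Omega$, and therefore q.e.\ on $\partial\Omega$. Hence $w\in\cH$ and
\[
Q(w,w)=Q(u,w)=0 .
\]
By \eqref{eq:pos} and the Cauchy-Schwarz inequality, $Q(w,\eta)=0$ for all $\eta\in C_c^\infty(B_{r_0}^+)$. So $w$ solves $Lw=fw$ in $B_{r_0}^+$ and vanishes outside $B_r$. Interior unique continuation gives $w\equiv0$, which is absurd. This proves the claim. Consequently, only finitely many nodal domains meet $\mathcal R$.

\smallskip\noindent
\textbf{Step 3: $h_0$ has constant sign on each side of $0$.}
Suppose that $h_0$ takes both signs on sets of positive measure in every interval $(0,\e)$. Then there are good points $b>t_1>t_2>\dots>0$ with $(-1)^nh_0(t_n)>0$. A short vertical segment above $t_n$ lies in a nodal domain $D_n$, which meets $\mathcal R$. By Step 2 there are $n<l$ with $D_{2n}=D_{2l}$ and $D_{2n+1}=D_{2l+1}$. Thus $t_{2n}$ and $t_{2l}$ are joined by an arc in $\R^2_+$ on which $h>0$, while $t_{2n+1}$ and $t_{2l+1}$ are joined by an arc in $\R^2_+$ on which $h<0$. Since $t_{2n}>t_{2n+1}>t_{2l}>t_{2l+1}$, these arcs must intersect, a contradiction. The same argument applies to the left of $0$.

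\smallskip
By Lemma \ref{l:BR}, $h\equiv0$ in $B_\rho^+$. Hence $u$ vanishes near $0$, and $u\equiv0$ in $\Omega$ by interior unique continuation.
\end{proof}

\section{Examples}\label{sec:examples}

In the first two examples $\Omega$ is a small half-disc, $\Gamma_n$ lies on the positive real axis and $\Gamma_d$ on the negative one. We fix $k\geq1$ and write $\gamma=\gamma_k$. By Schwarz reflection, any admissible conformal map has the form $\vp(z)=\alpha z+O(|z|^2)$ with $\alpha>0$. The choice of $\vp$ therefore affects the profile only by a constant factor and an error $O(|z|^{\gamma+1})$.

\begin{Example}\label{ex:log}
Let $\ell(z)=\log z-i\pi$, $c=\frac{\gamma+1}{2(\gamma+2)}$, and
\[
u(z)=\re\Big[z^\gamma\big(1+z\ell(z)+cz^2\ell(z)^2\big)\Big].
\]
This function is harmonic and vanishes on $\Gamma_d$. At a point $t>0$ of $\Gamma_n$,
\[
u=t^\gamma\big(1+t\log t+ct^2(\log^2t-\pi^2)\big),\qquad
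\partial_\nu u=-\pi(\gamma+1)t^\gamma\Big(1+t\log t+\frac t{\gamma+2}\Big).
\]
Hence
\[
g(t):=\frac{\partial_\nu u}u=-\pi(\gamma+1)\bigg(1+\frac{\frac t{\gamma+2}-ct^2(\log^2t-\pi^2)}{1+t\log t+ct^2(\log^2t-\pi^2)}\bigg)
\]
is of class $C^1$ up to $t=0$. On the other hand, $u(t)-F_k(t)\sim t^{\gamma+1}\log t$. So \eqref{eq:old} is false for $\varrho=1$, even under the assumptions of \cite{FFFN}.
\end{Example}

\begin{Example}\label{ex:power}
Let $0<a<1$. In polar coordinates, the function
\[
u=F_k+r^{\gamma+a}\sin\big((\gamma+a)(\pi-\theta)\big)
\]
solves \eqref{eq:pb} with $f=0$ and $g=O(r^{a-1})$. Thus $g\in L^q$ as soon as $a>1-1/q$. The function $u=(1+r^a)F_k$ solves \eqref{eq:pb} with $g=0$ and $f=-a(a+2\gamma)r^{a-2}/(1+r^a)$. Thus $f\in L^p$ as soon as $a>2-2/p$. In both cases the remainder is exactly of order $r^{\gamma+a}$.
\end{Example}

\begin{Example}\label{ex:cusp}
Given $\e>0$, let $\Omega$ be the image of the half-strip $\{\re s>M,\ |\im s|<\pi/4\}$ under the map $x=s^{-1/\e}$, with $M$ large. This domain has a cusp at $0$ and is of class $C^{0,1/(1+\e)}$. The harmonic function $u=e^{-\re s}\cos(\im s+\pi/4)$ belongs to $H^1(\Omega)$. It satisfies the homogeneous Dirichlet condition on one side of the cusp and the homogeneous Neumann condition on the other. Yet $|u(x)|\leq\exp(-c|x|^{-\e})$.
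\end{Example}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Let $d=2$ in case (a) and $d=4$ in case (b). Choose inductively a sequence $r_j>0$, with $r_1$ small and $r_{j+1}\leq r_j^2$, such that
\begin{equation}\label{eq:choice}
\Phi(\tau_j)\leq2^{-j}\tau_j\log\tau_j,\qquad\text{where}\quad\lambda_j=\log\frac1{r_j},\quad\tau_j=\frac3{r_j^d\lambda_j}.
\end{equation}
This is possible because $\tau_j$ depends continuously on $r_j$ and tends to infinity as $r_j\to0$. Note that $\lambda_j\geq2^{j-1}\lambda_1$ and $r_1\cdots r_{j-1}\geq r_j$. Below, $C$ and the implied constants do not depend on $j$ or on the sequence.

\smallskip\noindent
\textbf{Step 1: a harmonic function which is flat away from small discs.}
Let $I_j=[r_j-r_j^2,r_j+r_j^2]$ and $D_j=B_{r_j/2}(r_j)$. Let $\sigma_j$ be the uniform probability measure on $I_j$ in case (a), and the Dirac mass at $r_j$ in case (b). Define
\[
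S_j(z)=\int\frac{d\sigma_j(t)}{z-t},\qquad \Psi(z)=z^{-1/2}\prod_{j\geq1}\big(zS_j(z)\big).
\]
Outside $D_j$ we have $zS_j(z)=\frac z{z-r_j}(1+O(r_j))$, so the product converges locally uniformly away from $0$ and from the supports of the $\sigma_j$. The function $\Psi$ is holomorphic in $\R^2_+$. It is purely imaginary on the negative axis, and real on the positive axis outside these supports. Let $u$ be the real part of a primitive of $\Psi$, normalized to vanish on the negative axis. Then $\partial_\nu u=0$ on $\Gamma_n\setminus\bigcup_j\operatorname{supp}\sigma_j$.

On $T_j=\{2r_{j+1}\leq|z|\leq2r_j\}$, write $\Psi=E_jS_j$ with $E_j(z)=z^{1/2}\prod_{i\neq j}(zS_i(z))$. On $T_j$, the product of the factors with $i>j$ is comparable to $1$ in modulus, and the product of those with $i<j$ is comparable to $\prod_{i<j}|z|/r_i$. The number $e_j=E_j(r_j)$ is real and nonzero, and we obtain
\begin{equation}\label{eq:Ej}
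|E_j(z)|\leq C|e_j|\,\Big|\frac z{r_j}\Big|^{j-\frac12}\ \text{ on }T_j,\qquad
|e_j|\leq\frac{Cr_j^{j-\frac12}}{r_1\cdots r_{j-1}}\leq Cr_j^{j-\frac32}.
\end{equation}
On $T_j\setminus D_j$ we have $|S_j|\leq C/r_j$, and so $|\Psi(z)|\leq C|z|^{j-5/2}$. A point of $T_j\setminus D_j$ in $\ov{\R^2_+}$ is joined to the negative axis by a circular arc, centered at $0$, which avoids $D_j$. Integrating along this arc gives
\begin{equation}\label{eq:outside}
|u(z)|\leq C|e_j|\,|z/r_j|^{j+\frac12}\qquad\text{on }(T_j\setminus D_j)\cap\ov{\R^2_+} .
\end{equation}
Hence $u$ and $\nabla u$ are $O(|z|^N)$ outside $\bigcup_jD_j$, for every $N$.

\smallskip\noindent
\textbf{Step 2: the behavior in $D_j$.}
The function $E_j$ is holomorphic in $B_{3r_j/4}(r_j)$ and real on the real axis. By \eqref{eq:Ej} and Cauchy's estimate, $|E_j'|\leq C2^j|e_j|/r_j$ in $D_j$. In particular $E_j=e_j(1+O(2^jr_j))$ on $I_j$. We split
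\[
\Psi(z)=\int\frac{E_j(t)}{z-t}\,d\sigma_j(t)+\int\frac{E_j(z)-E_j(t)}{z-t}\,d\sigma_j(t).
\]
The last term is holomorphic in $D_j$, real on the real axis, and bounded by $C2^j|e_j|/r_j$. Therefore
\begin{equation}\label{eq:inside}
u(z)=\int E_j(t)\log\frac{|z-t|}{r_j}\,d\sigma_j(t)+H_j(z)\qquad\text{in }D_j\cap\R^2_+,
\end{equation}
where $H_j$ is harmonic in $D_j$ and even with respect to the real axis. Using \eqref{eq:outside} on $\partial D_j$, we get $|H_j|+r_j|\nabla H_j|\leq C2^j|e_j|$.

In case (a), formula \eqref{eq:inside} gives, on $I_j$,
\[
u=-e_j\big(\lambda_j+O(2^j)\big),\qquad \partial_\nu u=-\frac{\pi E_j}{2r_j^2}.
\]
Since $2^j/\lambda_j\leq2/\lambda_1$ is small, $g:=\partial_\nu u/u$ satisfies $0<g\leq\tau_j$ on $I_j$. We put $g=0$ elsewhere.

In case (b), the integral in \eqref{eq:inside} equals $e_j\log(|z-r_j|/r_j)$. In the disc $|z-r_j|<r_j^2$ we replace it by
\[
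e_j\Big(-\lambda_j+\frac{|z-r_j|^2}{2r_j^4}-\frac12\Big),
\]
and we still call the resulting function $u$. It is of class $C^{1,1}$ in $D_j$ and satisfies $\partial_\nu u=0$ on all of $\Gamma_n$. In the upper half of the small disc, $u=-e_j(\lambda_j+O(2^j))$ and $\Delta u=2e_jr_j^{-4}$. So $f:=-\Delta u/u$ satisfies $0<f\leq\tau_j$ there. We put $f=0$ elsewhere.

\smallskip\noindent
\textbf{Step 3: conclusion.}
In both cases \eqref{eq:inside} yields
\[
\sup_{D_j\cap\R^2_+}|u|+\|\nabla u\|_{L^2(D_j\cap\R^2_+)}\leq C|e_j|\lambda_j .
\]
Together with \eqref{eq:Ej} and Step 1, this shows that $u\in H^1(\Omega)\cap C(\ov\Omega)$ and that $u(x)=O(|x|^N)$ for every $N$. Clearly $u\not\equiv0$. The functions $fu$ and $gu$ are bounded, because $|e_j|r_j^{-d}\to0$. The weak formulation holds for test functions vanishing near $0$. Since a point has zero capacity, it holds for all test functions.

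Finally, the $j$-th piece of the potential is at most $\tau_j$ and is supported on a set of length, or area, at most $2r_j^d$. So the potential has integral at most $\sum_j6/\lambda_j<\infty$. By \eqref{eq:choice} and the inequality $\log\tau_j\leq d\lambda_j$, the integral of $\Phi(g)$, respectively $\Phi(f)$, is at most
\[
\sum_j2r_j^d\,\Phi(\tau_j)\leq6d\sum_j2^{-j}<\infty .\qedhere
\]
\end{proof}

\end{document}
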